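# The stable category of Gorenstein-projective modules over a monomial algebra with coefficients in an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be any ring and $RQ/I$ a monomial algebra of finite rank over $R$. We prove that the stable category of finitely generated graded Gorenstein-projective $RQ/I$-modules has an explicit semiorthogonal decomposition into copies of $\underline{\operatorname{Gproj}}R$ and derived categories of type $\mathbb A$ over $\operatorname{Gproj}R$. It has a tilting object if and only if $R$ is CM-free. In the ungraded case, a bimodule embeds the stable category of a cyclic Nakayama algebra over $R$ into that of $RQ/I$, both taken modulo separated monic representations. This embedding is an equivalence if $R$ is Iwanaga-Gorenstein, and it is an equivalence for every $R$ if and only if $\mathbb QQ/I$ is Iwanaga-Gorenstein. When $R$ is a field, we recover the two equivalences of Honma and Usui.

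## Introduction

Gorenstein-projective modules go back to Auslander and Bridger [AB], and were defined over arbitrary rings by Enochs and Jenda [EJ]. Their stable category is triangulated. For an Iwanaga-Gorenstein ring, Buchweitz [Bu] identified it with the singularity category.

Over a field $K$, this category is known for all monomial algebras $KQ/I$. Ringel [Ri] treated Nakayama algebras, Chen, Shen and Zhou [CSZ] classified the indecomposable objects by perfect paths, and Lu and Zhu [LuZ] studied the Iwanaga-Gorenstein case. Finally, Honma and Usui [HU, Theorems 3.8 and 4.3] proved that

$$\underline{\operatorname{Gproj}}^{\mathbb Z}KQ/I\simeq\prod_{c\in\mathcal C}\mathsf D^b(\operatorname{mod}K\mathbb A_c)^{(l(c))},\qquad \underline{\operatorname{Gproj}}\,KQ/I\simeq\prod_{c\in\mathcal C}\underline{\operatorname{mod}}\,KN_c .$$

Here $\mathcal C$ is a finite set of cycles, $l(c)$ is the length of $c$, $\mathbb A_c$ is a linear quiver, and $KN_c$ is a self-injective Nakayama algebra.

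Less is known when the field is replaced by a ring $R$. For acyclic $Q$ and a finite dimensional algebra $R$, Luo and Zhang [LZ] showed that the Gorenstein-projective $RQ/I$-modules are the separated monic representations with Gorenstein-projective cokernels. We call these modules *monic* and write $\mathcal M$ for their stable category. General criteria for tensor products were given by Hu, Luo, Xiong and Zhou [HLXZ] and by Kvamme [Kv].

In this paper, we extend the results of [HU] from fields to rings. Write $\Lambda=\mathbb ZQ/I$ and $R\Lambda=RQ/I$. Our first main result, Theorem 2.6, states that for every ring $R$ an explicit bimodule induces a fully faithful triangle functor

$$\overline F:\ \prod_{c\in\mathcal C}\underline{\operatorname{Gproj}}RN_c/\mathcal M\longrightarrow\underline{\operatorname{Gproj}}R\Lambda/\mathcal M ,$$

and it determines the image. The categories $\mathcal M$ vanish if $R$ is CM-free.

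Our second main result, Theorem 3.6, describes the graded stable category with no hypothesis on $R$ or $\Lambda$. There is a semiorthogonal decomposition

$$\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda=\Big\langle\dots,\mathcal M_2,\mathcal M_1,\ \prod_{c\in\mathcal C}\mathsf D^b\big(\operatorname{rep}(\mathbb A_c,\operatorname{Gproj}R)\big)^{(l(c))},\ \mathcal M_0,\mathcal M_{-1},\dots\Big\rangle$$

with $\mathcal M_j\simeq(\underline{\operatorname{Gproj}}R)^{(|Q_0|)}$. Its shape is modelled on Orlov's theorem [Or].

One might then expect $\overline F$ to be always dense. Our third main result, Theorem 4.3, shows that this holds for every $R$ precisely when $K\Lambda$ is Iwanaga-Gorenstein. It also shows that $\overline F$ is dense for every $\Lambda$ when $R$ is Iwanaga-Gorenstein. If modules of arbitrary size are allowed, it determines exactly the pairs $(R,\Lambda)$ for which $\overline F$ is dense. For finitely generated ungraded modules we do not determine all such pairs.

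The paper is organized as follows. Section 1 collects preliminaries. In Section 2, we construct the bimodule from perfect paths. Section 3 treats graded modules, and Section 4 treats ungraded ones.

Throughout, $R$ is a non-zero associative ring with unit and $K$ is a field. Modules are right modules unless stated otherwise. We write $\otimes=\otimes_{\mathbb Z}$, $RX=R\otimes X$ and $D=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Z)$. The product of $k$ copies of a category $\mathcal A$ is $\mathcal A^{(k)}$.

## 1. Preliminaries

### 1.1. Gorenstein-projective modules

Let $B$ be a ring. We call a complex $T$ of projective $B$-modules *coexact* if $\operatorname{Hom}_B(T,L)$ is exact for every projective module $L$. If the terms of $T$ are finitely generated, it suffices to test $L=B$. An exact and coexact complex is *totally acyclic*, and its cycle modules are *Gorenstein-projective*. We use three settings:

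- the *large* setting, with no restriction on $T$, which gives $\operatorname{GProj}B$;
- the *finite* setting, with finitely generated terms, which gives $\operatorname{Gproj}B$;
- the *graded* setting, with finitely generated graded terms, which gives $\operatorname{Gproj}^{\mathbb Z}B$.

Each of these categories is Frobenius and is closed under extensions, summands and kernels of epimorphisms. Via $Z^0$, we identify its stable category with the homotopy category $\mathcal T(B)$ of the corresponding totally acyclic complexes. In particular, a totally acyclic complex with a zero term is contractible. If $B$ is noetherian, the finitely generated modules in $\operatorname{GProj}B$ belong to $\operatorname{Gproj}B$. Sections 1 and 2 apply to all three settings.

The ring $B$ is *CM-free* if $\underline{\operatorname{Gproj}}B=0$. It is *Iwanaga-Gorenstein* if it is noetherian of finite self-injective dimension on both sides. If $B$ is Iwanaga-Gorenstein or has finite global dimension, then projective modules have finite injective dimension and injective modules have finite projective dimension. Hence a complex of projective $B$-modules is exact if and only if it is coexact.

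### 1.2. Monomial algebras

Let $Q$ be a finite quiver and $\Lambda=\mathbb ZQ/I$, where $I$ is generated by paths of length at least two and contains all sufficiently long paths. Paths are composed from left to right, and $p$ has source $s(p)$, target $t(p)$ and length $l(p)$. If $p=uv$, then $u$ is a *left divisor* and $v$ is a *right divisor* of $p$. The non-zero paths form a basis of $\Lambda$. Let $J$ be the arrow ideal and $S=\Lambda/J=\mathbb ZQ_0$. We grade $R\Lambda$ by path length, with $R$ in degree zero.

For a non-trivial non-zero path $p$, consider the non-zero paths $q$ starting at $t(p)$ with $pq=0$. Let $\mathsf R(p)$ consist of those which are minimal under left division, and define $\mathsf L(p)$ dually. There is an exact sequence

$$0\to\bigoplus_{q\in\mathsf R(p)}q\Lambda\to e_{t(p)}\Lambda\to p\Lambda\to0.\tag{1.1}$$

A pair $(p,q)$ is *perfect* if $\mathsf R(p)=\{q\}$ and $\mathsf L(q)=\{p\}$. A path is *perfect* if it occurs in a cyclic sequence of perfect pairs. Passing to the next path defines a permutation $\sigma$ of the perfect paths.

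We use the following known results and their left-hand versions.

**Theorem 1.1.**

1. ([ZH, Theorem I]) *The kernel of a homomorphism between projective $K\Lambda$-modules, not necessarily finitely generated, is isomorphic to a direct sum of modules $pK\Lambda$ with $p$ a path.*
2. ([CSZ, Theorem 4.1]) *The indecomposable non-projective modules in $\operatorname{Gproj}K\Lambda$ are, up to isomorphism, the $pK\Lambda$ with $p$ perfect.*

**Lemma 1.2** ([HU]).

1. *If $uv$ is perfect, $u$ and $v$ are non-trivial, and one of them is perfect, then so is the other.*
2. *If $ux$ and $xv$ are perfect, $x$ is non-trivial and $uxv\ne0$, then $x$ is perfect.*

*Proof.* (1) is [HU, Proposition 2.6]. In (2) we may assume that $u$ and $v$ are non-trivial. Then $uxv$ is perfect by [HU, Proposition 2.4]. By (1), so is $v$, and then so is $x$. ∎

### 1.3. Complexes with coefficients

A *lattice* is a left $\Lambda$-module which is free of finite rank over $\mathbb Z$. The annihilators of the powers of $J$ give each lattice a finite filtration whose factors are direct sums of summands of $S$.

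A $\Lambda$-module is *relatively projective* if it is a summand of $V\otimes\Lambda$ for an abelian group $V$. Projective $R\Lambda$-modules are examples. For a complex $U$ of relatively projective modules and a lattice $X$, put $U(X)=U\otimes_\Lambda X$. A short exact sequence of lattices splits over $\mathbb Z$, so it induces a termwise split exact sequence of these complexes.

The next lemma reduces questions of exactness to fields.

**Lemma 1.3.** *Let $U$ be a complex of relatively projective $\Lambda$-modules. For each field $K$ there is a complex $U_K$ of projective $K\Lambda$-modules with exact sequences*

$$0\to K\otimes H^iU(X)\to H^iU_K(X)\to\operatorname{Tor}_1^{\mathbb Z}(K,H^{i+1}U(X))\to0$$

*for all lattices $X$. In particular, $U(X)$ is exact if and only if $U_K(X)$ is exact for all $K$. The same holds with gradings.*

*Proof.* A free resolution of $V$ shows that $V\otimes\Lambda$ has projective dimension at most one and that $\operatorname{Tor}_1^\Lambda(V\otimes\Lambda,X)=0$. Choose an epimorphism onto $U$ from a contractible complex of projective $\Lambda$-modules. Its kernel $U'$ has projective terms, and $H^iU(X)\cong H^{i+1}U'(X)$. Put $U_K=K\otimes U'[1]$ and apply the universal coefficient theorem. ∎

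If $T$ is a complex of projective $R\Lambda$-modules, then $T(X)$ is a complex of projective $R$-modules. For an $R$-module $L$, adjunction gives

$$\operatorname{Hom}_{R\Lambda}(T,L\otimes DX)\cong\operatorname{Hom}_R(T(X),L).\tag{1.2}$$

**Lemma 1.4.** *Let $T$ be a complex of projective $R\Lambda$-modules.*

1. *$T$ is coexact over $R\Lambda$ if and only if $T(D\Lambda)$ is coexact over $R$.*
2. *For each projective $R$-module $L$, the complex $T^L=\operatorname{Hom}_{\mathbb Z}(\operatorname{Hom}_R(T,L),\mathbb Q/\mathbb Z)$ consists of relatively projective $\Lambda$-modules. The complex $T(X)$ is coexact if and only if $T^L(X)$ is exact for all such $L$.*

*Proof.* (1) is (1.2) with $X=D\Lambda$. For (2), write $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The first claim follows from $\operatorname{Hom}_R(L'\otimes\Lambda,L)^+\cong\operatorname{Hom}_R(L',L)^+\otimes\Lambda$. Since $X$ is finitely presented,

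$$T^L(X)\cong\operatorname{Hom}_\Lambda(X,\operatorname{Hom}_R(T,L))^+\cong\operatorname{Hom}_R(T(X),L)^+ ,$$

which gives the second. ∎

### 1.4. Standard and monic modules

We call $T$ *standard* if $T(\Lambda)$ and $T(D\Lambda)$ are totally acyclic over $R$. We call $T$ *monic* if $T(S)$ is totally acyclic over $R$. By the filtration above, this is equivalent to $T(X)$ being totally acyclic for every lattice $X$.

By Lemma 1.4(1), standard complexes are totally acyclic over $R\Lambda$. So the monic and the standard complexes form thick subcategories

$$\mathcal M(R\Lambda)\subseteq\mathcal S(R\Lambda)\subseteq\mathcal T(R\Lambda).$$

We use the same adjectives for the modules $Z^0T$. A one-sided variant of standardness, concerning only $T(D\Lambda)$, is studied in different terms in [Kv].

**Lemma 1.5.** *If $T(S)$ is contractible, then so is $T$. Hence $\mathcal M(R\Lambda)=0$ in the finite and graded settings when $R$ is CM-free.*

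*Proof.* Contract $T(S)=T/TJ$ vertex by vertex and lift the homotopy to a map $h$ on $T$. Since $J$ is nilpotent, $dh+hd$ is an automorphism of $T$. ∎

**Lemma 1.6.** *An $R\Lambda$-module $M$ is monic if and only if $\operatorname{Tor}_1^\Lambda(M,S)=0$ and $M/MJ$ is Gorenstein-projective over $R$.*

*Proof.* Relatively projective resolutions compute $\operatorname{Tor}^\Lambda(-,X)$ for lattices $X$. This gives the necessity.

Conversely, let $\mathcal X$ be the class of modules with the two properties, and let $M\in\mathcal X$. By filtration and dimension shifting, $\operatorname{Tor}^\Lambda_{>0}(M,X)=0$ and $M\otimes_\Lambda X$ is Gorenstein-projective for every lattice $X$. By (1.2), $\operatorname{Ext}^1_{R\Lambda}(M,L\otimes DX)=0$ for projective $L$.

An epimorphism $L\to M/MJ$ from a projective $RS$-module lifts to an epimorphism $L\otimes_S\Lambda\to M$, whose kernel lies in $\mathcal X$.

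Next take a monomorphism $M/MJ\to L$ into a projective $RS$-module with Gorenstein-projective cokernel. Since $\operatorname{Ext}^1_{R\Lambda}(M,L\otimes_SJ)=0$, it lifts to $f:M\to L\otimes_S\Lambda$. By filtration, $f\otimes_\Lambda X$ is injective for all lattices $X$. Thus $f$ is injective, with cokernel in $\mathcal X$. Iterating both steps and splicing gives a monic complex. ∎

As $J=\bigoplus_{a\in Q_1}\Lambda a$, the condition $\operatorname{Tor}_1^\Lambda(M,S)=0$ says that $\sum_aMa$ is direct and that each $a:Me_{s(a)}\to M$ has kernel $\sum_{q\in\mathsf L(a)}Mq$. These are the conditions defining separated monic representations in [LZ].

## 2. Perfect paths and the Nakayama subring

In this section, we embed a product of cyclic Nakayama algebras in the endomorphism ring of a projective $\Lambda$-module. We show that the complement is a projective bimodule, and use this to compare the stable categories.

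### 2.1. Co-elementary paths

The facts in this subsection are essentially in [HU, Section 2 and Lemma 3.4]. We prove them in the form we need.

A perfect path is *co-elementary* if it has no proper perfect left divisor. By Lemma 1.2(1), it is equivalent to have no proper perfect right divisor, and every perfect path is a product of co-elementary paths. A path of $Q$ has at most one such factorization, because no co-elementary path is a proper left divisor of another. Let $E$ be the set of co-elementary paths.

**Lemma 2.1.** *Let $p$ and $q$ be perfect. If $q=pv$, then $\sigma(p)=v\sigma(q)$. If $q=up$, then $\sigma^{-1}(p)=\sigma^{-1}(q)u$.*

*Proof.* Since $v$ is shorter than $q$, we have $v\sigma(q)\neq0$. As $pv\sigma(q)=0$, the path $\sigma(p)$ is a left divisor of $v\sigma(q)$. It is not a proper one, since all proper left divisors of $q\sigma(q)$ are non-zero. The second claim is dual. ∎

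For $r\in E$, let $r^+$ be the first co-elementary factor of $\sigma(r)$, and let $m(r)$ be the number of factors.

**Proposition 2.2.** *The map $r\mapsto r^+$ is a permutation of $E$, and $m$ is constant on its orbits. Write $r_i$ $(i\in\mathbb Z)$ for the iterates of $r=r_0$, and put $m=m(r)$. Then*

$$(r_0\cdots r_{j-1},\ r_j\cdots r_m)\qquad(1\le j\le m)$$

*is a perfect pair of perfect paths. Every perfect path is the first entry of such a pair.*

*Proof.* Since $\sigma^{-1}(r^+)\sigma(r)=0$, the path $r$ is the unique co-elementary right divisor of $\sigma^{-1}(r^+)$. So $r\mapsto r^+$ is injective.

Write $\sigma(r)=r^+v$. Lemma 2.1 gives $\sigma(r^+)=v\sigma^2(r)$. Hence $m(r^+)\ge m(r)$, and $m$ is constant on each of the finite orbits. The same formula shows that the $(i+1)$-st factor of $\sigma(r)$ is the $i$-th factor of $\sigma(r^+)$. Thus $\sigma(r)=r_1\cdots r_m$.

By Lemma 1.2(1), the path $r_j\cdots r_m$ is perfect. By Lemma 2.1, its preimage under $\sigma$ is $r_0\cdots r_{j-1}$. Finally, if $p=rv$ is perfect, then $\sigma(r)=v\sigma(p)$. Uniqueness of factorization gives $v=r_1\cdots r_{j-1}$ with $j\le m$. ∎

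Let $\mathcal C$ be the set of orbits. For $c\in\mathcal C$, let $m_c$ be the value of $m$ on $c$, and put $l(c)=\sum_{r\in c}l(r)$. Multiplying the members of $c$ in cyclic order gives the underlying cycles of [HU], with the same invariants $|c|$, $m_c$ and $l(c)$.

Let $N_c$ be the path ring over $\mathbb Z$ of the cyclic quiver with vertex set $c$ and arrows $\alpha_r:r\to r^+$, modulo all paths of length $m_c+1$. Put $N=\prod_cN_c$. We denote its vertex idempotents by $\varepsilon_r$ and give $\alpha_r$ degree $l(r)$. Section 1 applies to $N$ with this grading. Note that $DN$ is a projective generator on either side.

### 2.2. The bimodule

Put

$$P=\bigoplus_{r\in E}e_{s(r)}\Lambda,\qquad P'=\operatorname{Hom}_\Lambda(P,\Lambda),\qquad\Gamma=\operatorname{End}_\Lambda(P)=P\otimes_\Lambda P'.$$

The ring $\Gamma$ has a basis of triples $(r,w,r')$, where $r,r'\in E$ and $w$ is a non-zero path from $s(r)$ to $s(r')$. By Proposition 2.2, the assignments

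$$\varepsilon_r\mapsto(r,e_{s(r)},r),\qquad\alpha_r\mapsto(r,r,r^+)$$

identify $N$ with a graded subring of $\Gamma$ spanned by some of these triples.

**Proposition 2.3.**

1. *$P$ is a projective left $N$-module, and $P'$ is a projective right $N$-module.*
2. *$\Gamma=N\oplus C$ as $N$-bimodules, where $C$ is a direct sum of bimodules $N\varepsilon_r\otimes\varepsilon_{r'}N$.*

*Proof.* (1) A basis of $P$ consists of the pairs $(r,w)$ with $w$ a non-zero path starting at $s(r)$. Call such a pair *reduced* if $r$ is not a left divisor of $w$. The other pairs are exactly the non-zero products $\alpha_r(r^+,w')$. So each pair is uniquely of the form $\beta(r,w)$, with $(r,w)$ reduced and $\beta$ a non-zero path of $N$ ending at $r$.

If $(r,w)$ is reduced, then $r_{-m}\cdots r_{-1}w\ne0$, because $(r_{-m}\cdots r_{-1},r)$ is perfect. Hence all the products $\beta(r,w)$ are non-zero, and $P$ is a direct sum of modules $N\varepsilon_r$. The proof for $P'$ is dual.

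(2) Call a triple *outer* if it is not in $N$. By cancellation of paths, the outer triples span a sub-bimodule $C$. Call $(r,w,r')$ *left reduced* if $(r,w)$ is reduced, and define *right reduced* dually.

Let $t=(r,w,r')$ be outer and left reduced, with $t\alpha_{r'}\neq0$. We claim that $t\alpha_{r'}$ is left reduced. Otherwise $r$ is a left divisor of $wr'$ but not of $w$. Then $r=wx$ and $r'=xv$, with $x$ non-trivial and $wxv\ne0$. By Lemma 1.2(2), $x$ is perfect. This forces $r=x=r'$ and $t=\varepsilon_r$, a contradiction.

Now let $t=(r,w,r')$ be outer and reduced on both sides. Let $\beta\in N\varepsilon_r$ and $\beta'\in\varepsilon_{r'}N$ be non-zero paths. By the proof of (1), $t\beta'\ne0$. By the claim, $t\beta'$ is left reduced, so $\beta t\beta'\ne0$. By the uniqueness in (1), this product determines $\beta$ and $t\beta'$, and then $t$ and $\beta'$.

Every outer triple has this form, as one sees by removing factors first on the left and then on the right. Therefore $C=\bigoplus_tNtN$ with $NtN\cong N\varepsilon_r\otimes\varepsilon_{r'}N$. ∎

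### 2.3. Main result

Consider the adjoint pair

$$F=-\otimes_NP,\qquad G=-\otimes_\Lambda P'\cong\operatorname{Hom}_\Lambda(P,-)$$

between $RN$-modules and $R\Lambda$-modules. By Proposition 2.3(1), both functors are exact and preserve projectivity. They also preserve finite generation and gradings.

We need two lemmas. The first is a known property of Frobenius extensions; compare [Ch].

**Lemma 2.4.** *Every object of $\mathcal T(RN)$ is standard. An $RN$-module is Gorenstein-projective if and only if it is so over $R$.*

*Proof.* The first claim follows from Lemma 1.4(1), since $DN$ is a projective generator. It implies the "only if" part.

Let $Y$ be Gorenstein-projective over $R$, and let $L\twoheadrightarrow Y\hookrightarrow L'$ come from a totally acyclic complex over $R$. The canonical maps $Y\otimes N\to Y\to\operatorname{Hom}_{\mathbb Z}(N,Y)$ split over $R$. Hence the kernel of $L\otimes N\twoheadrightarrow Y$ and the cokernel of $Y\hookrightarrow\operatorname{Hom}_{\mathbb Z}(N,L')$ are Gorenstein-projective over $R$. Iteration gives a complex of projective $RN$-modules which is totally acyclic over $R$, and hence over $RN$. ∎

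**Lemma 2.5.** *Let $U$ be a complex of relatively projective $\Lambda$-modules. Suppose that $U(\Lambda)$ and $U(D\Lambda)$ are exact, and that $U(P'\otimes_NY)$ is exact for every $N$-lattice $Y$. Then $U(S)$ is exact.*

*Proof.* By Lemma 1.3, each $U_K$ satisfies the same hypotheses, and it suffices to show that $U_K$ is contractible. It is totally acyclic by Lemma 1.4(1).

Suppose that one of its cycle modules $Z$ is not projective. By Theorem 1.1, $Z$ has a summand $pK\Lambda\cong e_{s(q)}K\Lambda/qK\Lambda$, where $p$ and $q=\sigma(p)$ are perfect. By Proposition 2.2, $q$ comes from a path $\beta$ of $N$, ending at $r$ say. So

$$X=\Lambda e_{t(q)}/\Lambda q\cong P'\otimes_N(N\varepsilon_r/N\beta),$$

and the hypothesis gives $\operatorname{Tor}_1^{K\Lambda}(Z,KX)=0$. However,

$$\operatorname{Tor}_1^{K\Lambda}(pK\Lambda,KX)\cong(qK\Lambda\cap K\Lambda q)/qK\Lambda q$$

contains the non-zero class of $q$. This is a contradiction. ∎

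**Theorem 2.6.** *Let $R$ be any ring. In each of the three settings, $F$ and $G$ induce quasi-inverse triangle equivalences*

$$\mathcal T(RN)/\mathcal M(RN)\simeq\mathcal S(R\Lambda)/\mathcal M(R\Lambda).$$

*Thus the induced functor $\overline F:\mathcal T(RN)/\mathcal M(RN)\to\mathcal T(R\Lambda)/\mathcal M(R\Lambda)$ is fully faithful, and its essential image consists of the standard objects.*

*Proof.* We have $(FY)(X)=Y(P\otimes_\Lambda X)$ and $(GT)(X)=T(P'\otimes_NX)$. Both tensor products take lattices to lattices, so $F$ and $G$ preserve monic complexes.

The left $N$-modules $P$ and $P\otimes_\Lambda D\Lambda\cong DP'$ are projective. Hence $F$ maps $\mathcal T(RN)=\mathcal S(RN)$ into $\mathcal S(R\Lambda)$. The left $\Lambda$-modules $P'$ and $P'\otimes_NDN$ are projective. Hence $G$ maps $\mathcal S(R\Lambda)$ into $\mathcal T(RN)$. It remains to prove that the unit and the counit have monic cones.

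By Proposition 2.3(2), the cone of the unit $Y\to GFY$ is $Y\otimes_NC$. For each $N$-lattice $X$, the module $C\otimes_NX$ is projective. So $(Y\otimes_NC)(X)$ is totally acyclic, and the cone is monic.

Let $T$ be standard and let $W$ be the cone of the counit $FGT\to T$. Then $W$ is standard. By the triangle identity, $GW$ is a shift of the cone of the unit at $GT$, so it is monic. Therefore $W(P'\otimes_NX)$ is totally acyclic for every $N$-lattice $X$. Apply Lemma 2.5 to $W$ and to the complexes $W^L$ of Lemma 1.4(2). It shows that $W(S)$ is exact and coexact. ∎

In terms of modules, the counit triangle and the thickness of $\mathcal S(R\Lambda)$ give the following.

**Corollary 2.7.** *An $R\Lambda$-module $M$ is standard if and only if there is an exact sequence*

$$0\to Y\otimes_NP\to M\oplus L\to M'\to0$$

*with $L$ projective, $M'$ monic, and $Y$ an $RN$-module that is Gorenstein-projective over $R$.*

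## 3. Decomposing stable categories of graded Gorenstein-projective modules

In this section, we work in the graded setting. We first show that $\overline F$ is always dense, and then decompose the stable category.

### 3.1. Graded Gorenstein-projective modules are standard

**Lemma 3.1.** *Let $U$ be an exact complex of graded projective $K\Lambda$-modules and $X$ a finite dimensional graded left $K\Lambda$-module. Write $h^i(X)=H^i(U\otimes_{K\Lambda}X)$. Suppose there is an integer $d$ such that $h^i(X)$ is concentrated in degrees $\ge d$ for all $i\ge1$. Then $h^i(X)=0$ for all $i\in\mathbb Z$.*

*Proof.* Let $X$ be concentrated in degrees $\ge a$. Its minimal graded syzygy $\Omega^nX$ is then concentrated in degrees $\ge a+n$. Since $U$ is exact, there are graded isomorphisms

$$h^i(X)\cong h^{i+n}(\Omega^nX).\tag{3.1}$$

By Theorem 1.1(1), only finitely many indecomposable modules occur as summands of the $\Omega^nX$. An indecomposable graded module is indecomposable as a module, and its grading is unique up to isomorphism and shift [GG, Theorems 3.2 and 4.1]. So there is an $n_0$ such that each $\Omega^nX$ is a direct sum of shifts $Y(-e)$ of non-zero graded summands $Y$ of $X_0=\bigoplus_{k\le n_0}\Omega^kX$. If $X_0$ is concentrated in degrees $\le b$, then $e\ge a+n-b$.

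By (3.1), $h^j(Y)$ is concentrated in degrees $\ge d$ for $j>n_0$. Fix $i$ and take $n>n_0-i$. By (3.1) again, $h^i(X)$ is concentrated in degrees $\ge d+a+n-b$. As $n$ can be arbitrarily large, $h^i(X)=0$. ∎

**Proposition 3.2.** *For every ring $R$, every object $T$ of $\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda$ is standard.*

*Proof.* Put $T^*=\operatorname{Hom}_{R\Lambda}(T,R\Lambda)$. By (1.2) and the reflexivity of finitely generated projective modules,

$$T(D\Lambda)\cong\operatorname{Hom}_{R^{\rm op}}(T^*,R).\tag{3.2}$$

The complex $\cdots\to(T^1)^*\to(T^0)^*$ resolves a finitely generated graded module $M$, and its terms are projective over $R^{\rm op}$. Hence

$$H^iT(D\Lambda)_j\cong\operatorname{Ext}^i_{R^{\rm op}}(M_{-j},R)\qquad(i\ge1).$$

These groups vanish for $j$ outside a finite set independent of $i$. By Lemma 1.3, the same holds for $H^iT_K(D\Lambda)$, and $T_K$ is exact. Lemma 3.1 shows that $T_K(D\Lambda)$ is exact for every field $K$. So $T(D\Lambda)$ is exact.

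Apply this conclusion to the totally acyclic complex $T^*$ over $R^{\rm op}\Lambda^{\rm op}$. By (3.2), it says that $\operatorname{Hom}_R(T,R)$ is exact, so $T(\Lambda)$ is coexact. The remaining two conditions hold by Lemma 1.4(1), because $T$ is totally acyclic. ∎

### 3.2. Main result

A *semiorthogonal decomposition* is an ordered family of triangulated subcategories which generate the category, such that there are no non-zero morphisms from a member to a member on its left. The arguments below follow the pattern of [Or].

**Lemma 3.3.** *Let $\mathcal U,\mathcal W,\mathcal V$ be triangulated subcategories of a triangulated category $\mathcal D$ with*

$$\operatorname{Hom}(\mathcal U,\mathcal W)=\operatorname{Hom}(\mathcal W,\mathcal V)=\operatorname{Hom}(\mathcal U,\mathcal V)=0.$$

*Then $\mathcal W\to\mathcal D/\operatorname{thick}(\mathcal U,\mathcal V)$ is fully faithful.*

*Proof.* The quotient by $\mathcal U$ does not change morphisms into objects of $\mathcal W$ or $\mathcal V$. So $\mathcal W$ remains left orthogonal to $\mathcal V$, and the subsequent quotient by $\mathcal V$ does not change morphisms out of $\mathcal W$. ∎

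For $j\in\mathbb Z$, define

$$\Theta_j:\underline{\operatorname{Gproj}}RS\to\mathcal M(R\Lambda),\qquad Y\mapsto Y\otimes_S\Lambda(-j),$$

and let $\mathcal M_j$ be its essential image. On complexes of projective modules, $\Theta_j$ has the right adjoint $T\mapsto T_j$ and the left adjoint $T\mapsto T(D\Lambda)_j$. By Proposition 3.2, both adjoints preserve total acyclicity. Put

$$\mathcal W=\{T\in\mathcal T(R\Lambda)\mid T_j\simeq0\text{ for }j\le0,\ \ T(D\Lambda)_j\simeq0\text{ for }j\ge1\}.$$

**Proposition 3.4.** *The functors $\Theta_j$ are fully faithful, and*

$$\mathcal T(R\Lambda)=\langle\dots,\mathcal M_2,\mathcal M_1,\mathcal W,\mathcal M_0,\mathcal M_{-1},\dots\rangle.$$

*Moreover, the $\mathcal M_j$ generate $\mathcal M(R\Lambda)$, and $\mathcal W\simeq\mathcal T(R\Lambda)/\mathcal M(R\Lambda)$.*

*Proof.* We have $(\Theta_jY)_i=0$ for $i<j$ and $(\Theta_jY)(D\Lambda)_i=0$ for $i>j$. For $i=j$, both complexes equal $Y$. Full faithfulness and semiorthogonality follow by adjunction.

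Let $T\in\mathcal T(R\Lambda)$. For all but finitely many $j$, the totally acyclic complexes $T_j$ and $T(D\Lambda)_j$ have a zero term, so they are contractible.

If the least $j$ with $T_j\not\simeq0$ satisfies $j\le0$, replace $T$ by the cone of $\Theta_j(T_j)\to T$. This increases the least such index. After finitely many steps, $T_j\simeq0$ for all $j\le0$.

If now the greatest $j$ with $T(D\Lambda)_j\not\simeq0$ satisfies $j\ge1$, replace $T$ by the cocone of $T\to\Theta_j(T(D\Lambda)_j)$. This decreases the greatest such index and does not affect $T_i$ for $i\le0$. After finitely many steps we reach $\mathcal W$. This proves generation.

Next let $T\in\mathcal W$ be monic and non-zero. By Lemma 1.5, the set of $j$ with $T(S)_j\not\simeq0$ is non-empty. It is finite, as above. Let $a$ and $b$ be its least and greatest elements. Filtering $\Lambda$ and $D\Lambda$ by degree gives $T_a\simeq T(S)_a$ and $T(D\Lambda)_b\simeq T(S)_b$. Thus $1\le a\le b\le0$, which is absurd.

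Consequently, the procedure above reduces every monic complex to zero, so the $\mathcal M_j$ generate $\mathcal M(R\Lambda)$. The last assertion follows from generation and Lemma 3.3. ∎

Let $\mathbb A_m$ be the quiver $1\to2\to\cdots\to m$. We give the category $\operatorname{rep}(\mathbb A_m,\operatorname{Gproj}R)$ of its representations in $\operatorname{Gproj}R$ the vertexwise exact structure. The next lemma is an analogue of the description of derived categories of $N$-complexes by Iyama, Kato and Miyachi [IKM].

**Lemma 3.5.** *Let $B=R[x]/(x^{m+1})$ with $m\ge1$ and $\deg x=1$. Then*

$$\mathcal T(B)/\mathcal M(B)\simeq\mathsf D^b(\operatorname{rep}(\mathbb A_m,\operatorname{Gproj}R)).$$

*Proof.* Put $\mathcal F=\operatorname{Gproj}^{\mathbb Z}B$. By Lemma 2.4, $\mathcal E=\operatorname{rep}(\mathbb A_m,\operatorname{Gproj}R)$ is the subcategory of $\mathcal F$ of modules concentrated in degrees $1,\dots,m$.

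For $V\in\operatorname{Gproj}R$, put $V\langle j\rangle=V\otimes_RB(-j)$. It occupies the degrees $j,\dots,j+m$. We have $\underline{\mathcal F}\simeq\mathsf D^b(\mathcal F)/\mathsf K^b(\operatorname{proj}^{\mathbb Z}B)$ by [KV]. So Proposition 3.4 gives

$$\mathcal T(B)/\mathcal M(B)\simeq\mathsf D^b(\mathcal F)/\operatorname{thick}\{V\langle j\rangle\mid V\in\operatorname{Gproj}R,\ j\in\mathbb Z\}.\tag{3.3}$$

An object of $\mathcal E$ has a projective resolution in $\mathcal F$ concentrated in degrees $\ge1$. Factoring out the degrees $>m$ gives a projective resolution in $\mathcal E$ with the same maps to objects of $\mathcal E$. Hence $\mathsf D^b(\mathcal E)\to\mathsf D^b(\mathcal F)$ is fully faithful.

For $Y\in\mathcal F$, adjunction gives

$$\operatorname{Ext}^i_{\mathcal F}(V\langle j\rangle,Y)\cong\operatorname{Ext}^i_R(V,Y_j),\qquad\operatorname{Ext}^i_{\mathcal F}(Y,V\langle j\rangle)\cong\operatorname{Ext}^i_R(Y_{j+m},V).$$

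Let $\mathcal U$ be generated by the $V\langle j\rangle$ with $j\le0$, and $\mathcal V$ by those with $j\ge1$. By these formulas and Lemma 3.3, $\mathsf D^b(\mathcal E)$ embeds fully faithfully in (3.3).

Its image is a triangulated subcategory containing $V(-1),\dots,V(-m)$. The module $V\langle j\rangle$ vanishes in (3.3) and is filtered by $V(-j),\dots,V(-j-m)$. By induction in both directions, the image contains every $V(-j)$. Each object of $\mathcal F$ is filtered by such modules, so the embedding is dense. ∎

Put $\mathbb A_c=\mathbb A_{m_c}$. The following is the main result of this section.

**Theorem 3.6.** *Let $R$ be any ring and $\Lambda$ any monomial algebra as in Section 1.2. There is a semiorthogonal decomposition*

$$\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda=\langle\dots,\mathcal M_2,\mathcal M_1,\mathcal W,\mathcal M_0,\mathcal M_{-1},\dots\rangle$$

*with triangle equivalences*

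$$\mathcal M_j\simeq(\underline{\operatorname{Gproj}}R)^{(|Q_0|)},\qquad\mathcal W\simeq\prod_{c\in\mathcal C}\mathsf D^b\big(\operatorname{rep}(\mathbb A_c,\operatorname{Gproj}R)\big)^{(l(c))}.$$

*Proof.* By Proposition 3.4, it remains to identify $\mathcal W\simeq\mathcal T(R\Lambda)/\mathcal M(R\Lambda)$. By Theorem 2.6 and Proposition 3.2, this category is equivalent to $\prod_c\mathcal T(RN_c)/\mathcal M(RN_c)$.

A graded $RN_c$-module has components indexed by $c\times\mathbb Z$. The arrows act along the permutation $(r,d)\mapsto(r^+,d+l(r))$, which has $l(c)$ orbits, all infinite. So a graded $RN_c$-module is the same as an $l(c)$-tuple of graded $R[x]/(x^{m_c+1})$-modules. This identification respects finitely generated projective modules and reduction modulo the arrow ideal. Hence it respects $\mathcal T$ and $\mathcal M$, and Lemma 3.5 completes the proof. ∎

### 3.3. The case of CM-free and Iwanaga-Gorenstein rings

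If $R$ is Iwanaga-Gorenstein, every finitely generated $R\mathbb A_c$-module has a finite resolution in the resolving subcategory $\operatorname{rep}(\mathbb A_c,\operatorname{Gproj}R)$. In this case

$$\mathcal W\simeq\prod_{c\in\mathcal C}\mathsf D^b(\operatorname{mod}R\mathbb A_c)^{(l(c))}.$$

The next corollary determines when the other components disappear.

**Corollary 3.7.** *The following conditions are equivalent.*

1. *$R$ is CM-free.*
2. *$\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda\simeq\prod_{c\in\mathcal C}\mathsf K^b(\operatorname{proj}R\mathbb A_c)^{(l(c))}$.*
3. *$\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda$ has a tilting object.*

*Proof.* Under (1), all $\mathcal M_j$ vanish. Moreover, a representation of $\mathbb A_c$ by projective $R$-modules has projective dimension at most one. This gives (2), which implies (3).

Any single object lies in the subcategory generated by finitely many components, so it is right orthogonal to $\mathcal M_j$ for $j\ll0$. If it generates the whole category as a thick subcategory, then $\mathcal M_j=0$. Hence (3) implies (1). ∎

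For $R=K$, the equivalence in (2) is [HU, Theorem 3.8].

## 4. Comparing stable categories of ungraded Gorenstein-projective modules

In this section, we study when $\overline F$ is dense in the absence of a grading.

### 4.1. Non-Gorenstein monomial algebras

**Lemma 4.1.** *Let $p$ be a non-trivial non-zero path. The groups $\operatorname{Ext}^1_\Lambda(p\Lambda,\Lambda)$ and $\operatorname{Tor}_1^\Lambda(p\Lambda,D\Lambda)$ are free of the same rank $\delta(p)$. For every field $K$, we have $\delta(p)=\dim_K\operatorname{Ext}^1_{K\Lambda}(pK\Lambda,K\Lambda)$.*

*Proof.* By (1.1), $\operatorname{Hom}_\Lambda(q\Lambda,\Lambda)$ has as a basis the non-zero paths $w$ ending at $t(q)$ with $w\mathsf R(q)=0$. Also, $\operatorname{Ext}^1_\Lambda(p\Lambda,\Lambda)$ is the cokernel of

$$\Lambda e_{t(p)}\to\bigoplus_{q\in\mathsf R(p)}\operatorname{Hom}_\Lambda(q\Lambda,\Lambda),\qquad y\mapsto(yq)_q.\tag{4.1}$$

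Distinct paths $y$ map to sums of disjoint sets of basis elements. So the cokernel is free, and the same computation applies over $K$.

By duality, $\operatorname{Tor}_1^{K\Lambda}(pK\Lambda,KD\Lambda)$ has dimension $\delta(p)$. It contains $K\otimes\operatorname{Tor}_1^\Lambda(p\Lambda,D\Lambda)$, with equality for $K=\mathbb Q$. Hence the finitely generated group $\operatorname{Tor}_1^\Lambda(p\Lambda,D\Lambda)$ has rank $\delta(p)$ and no torsion. ∎

A *ray* is an infinite sequence $\gamma=(p_0,p_1,\dots)$ of non-trivial non-zero paths with $p_i\in\mathsf R(p_{i+1})$ for all $i$. We write $p_\gamma=p_0$ and $\gamma'=(p_1,p_2,\dots)$.

**Lemma 4.2.** *The algebra $K\Lambda$ fails to be Iwanaga-Gorenstein if and only if some ray $\gamma$ has $\delta(p_\gamma)>0$. In this case there are complexes $X$ and $X'$ of projective $\Lambda$-modules such that:*

1. *$X(\Lambda)$ and $X'(D\Lambda)$ are exact;*
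2. *the cohomology groups of $X(D\Lambda)$ and $X'(\Lambda)$ are non-zero and free over $\mathbb Z$.*

*Proof.* By Theorem 1.1(1), the finitistic dimensions of $K\Lambda$ are finite. So its self-injective dimension is finite on one side if and only if it is finite on the other [AR, Proposition 6.10].

By (1.1), $\Omega^n(KS)$ is the direct sum of the $p_0K\Lambda$ over all finite sequences $(p_0,\dots,p_{n-1})$ with $p_i\in\mathsf R(p_{i+1})$ and $p_{n-1}$ an arrow. If $K\Lambda$ has infinite injective dimension, there are arbitrarily long such sequences with $\delta(p_0)>0$. A long sequence repeats an entry, so an initial part of it continues periodically to a ray. Conversely, a ray with $\delta(p_0)>0$ gives $\operatorname{Ext}^{n+1}_{K\Lambda}(p_nK\Lambda,K\Lambda)\ne0$ for all $n$. This proves the first claim.

Let $X$ be the complex whose term in every degree is $\bigoplus_\gamma[\gamma]e_{t(p_\gamma)}\Lambda$, the sum being over all rays, with differential

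$$\partial([\gamma]w)=[\gamma']p_\gamma w.$$

The rays $\eta$ with $\eta'=\gamma$ are the $(q,\gamma)$ with $q\in\mathsf R(p_\gamma)$. By (1.1), both the kernel and the image of $\partial$ equal $\bigoplus_\gamma\bigoplus_{q\in\mathsf R(p_\gamma)}[\gamma]q\Lambda$. So $X$ is exact, with cycles isomorphic to $\bigoplus_\gamma p_\gamma\Lambda$. Each cohomology group of $X(D\Lambda)$ is therefore $\bigoplus_\gamma\operatorname{Tor}_1^\Lambda(p_\gamma\Lambda,D\Lambda)$. This is free and non-zero by Lemma 4.1.

Now let $X^t$ be the transposed complex of left modules. Its terms are $\bigoplus_\gamma\Lambda e_{t(p_\gamma)}[\gamma]$, and its differential is

$$w[\gamma]\mapsto\sum_{q\in\mathsf R(p_\gamma)}wq[(q,\gamma)].$$

Its cycles are $\bigoplus_\gamma\operatorname{Hom}_\Lambda(p_\gamma\Lambda,\Lambda)$. By (4.1), each cohomology group is $\bigoplus_\gamma\operatorname{Ext}^1_\Lambda(p_\gamma\Lambda,\Lambda)$, which is free and non-zero.

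The exact differential $\partial$ sends the basis elements $[\gamma]w$ to distinct basis elements or to zero, so it matches them in pairs. The complex $D\Lambda\otimes_\Lambda X^t$ has the dual basis and the transposed differential, so it is exact too. Applying the construction of $X^t$ to $\Lambda^{\rm op}$ gives $X'$. ∎

In particular, whether $K\Lambda$ is Iwanaga-Gorenstein does not depend on $K$. When it is, we say that $\Lambda$ is *Gorenstein*.

### 4.2. Main result

Consider the following two conditions.

- (G1) $\Lambda$ is Gorenstein.
- (G2) A complex of projective $R$-modules is exact if and only if it is coexact.

Condition (G2) holds if $R$ is Iwanaga-Gorenstein or has finite global dimension. For a commutative noetherian ring with a dualizing complex, it is equivalent to being Gorenstein [IK, Corollary 5.5].

**Theorem 4.3.**

1. *The functor $\overline F:\underline{\operatorname{GProj}}RN/\mathcal M\to\underline{\operatorname{GProj}}R\Lambda/\mathcal M$ is an equivalence if and only if (G1) or (G2) holds.*
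2. *If (G1) or (G2) holds, then $\overline F:\underline{\operatorname{Gproj}}RN/\mathcal M\to\underline{\operatorname{Gproj}}R\Lambda/\mathcal M$ is an equivalence.*
3. *The functor in (2) is an equivalence for every ring $R$ if and only if $\Lambda$ is Gorenstein.*

The first step of the proof parallels Kvamme's criteria [Kv]. For the converse, we combine two complexes, each having half of total acyclicity. A construction of this kind for commutative local algebras appears in [KMOT, Section 5].

*Proof.* By Theorem 2.6, we must decide when every totally acyclic complex $T$ is standard.

Under (G2), this follows from Lemma 1.4(1). Assume (G1). Then $KD\Lambda$ has a finite projective resolution, and $K\Lambda$ has a finite coresolution by finitely generated injective modules. By Lemma 1.3, for any complex $U$ of relatively projective modules, $U(\Lambda)$ is exact if and only if $U(D\Lambda)$ is. Taking $U=T$ shows that $T(D\Lambda)$ is exact. Taking $U=T^L$ shows that $T(\Lambda)$ is coexact. This proves (2) and the "if" parts of (1) and (3).

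Suppose that (G1) fails, and take $X$ and $X'$ from Lemma 4.2. A complex of free abelian groups with free cohomology is homotopy equivalent to its cohomology. Below, tensor products of complexes are totalized by direct sums.

Let $Y$ be a coexact, non-exact complex of projective $R$-modules, and put $T=Y\otimes X$. Then $T(\Lambda)$ is contractible, and $T(D\Lambda)$ is homotopy equivalent to a non-empty direct sum of shifts of $Y$. So $T$ is totally acyclic by Lemma 1.4(1), but $T(D\Lambda)$ is not exact.

If instead $Y$ is exact but not coexact, put $T=Y\otimes X'$. Then $T(D\Lambda)$ is contractible, and $T(\Lambda)$ is exact but not coexact. Again $T$ is totally acyclic and not standard. This proves (1).

For (3), put $R_0=K\Lambda$. By Lemma 1.4(1), the complex $Y=K\otimes X'$ is coexact over $R_0$, and it is not exact. As above, we get a totally acyclic complex $T$ over $R_0\Lambda$ with $T(D\Lambda)$ not exact. Choose a free $R_0$-module $L$ such that every $T^i$ is a summand of $L\otimes\Lambda$. Put

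$$R=\operatorname{End}_{R_0}(L),\qquad T'=\operatorname{Hom}_{R_0}(L,T).$$

The terms of $T'$ are summands of $R\Lambda$. For each lattice $Z$ we have

$$T'(Z)\cong\operatorname{Hom}_{R_0}(L,T(Z)),\qquad\operatorname{Hom}_R(T'(Z),R)\cong\operatorname{Hom}_{R_0}(T(Z),L).$$

Thus $T'$ is totally acyclic with finitely generated terms, and $T'(D\Lambda)$ is not exact. ∎

### 4.3. The case of rings of finite global dimension

**Corollary 4.4.** *Let $R$ be a two-sided noetherian ring of finite global dimension. For every monomial algebra $\Lambda$, the functor $-\otimes_NP$ induces a triangle equivalence*

$$\prod_{c\in\mathcal C}\mathsf D_{\rm sg}(\operatorname{mod}RN_c)\simeq\prod_{c\in\mathcal C}\underline{\operatorname{Gproj}}RN_c\xrightarrow{\ \sim\ }\underline{\operatorname{Gproj}}R\Lambda .$$

*Proof.* The ring $R$ is CM-free and satisfies (G2). So Lemma 1.5 and Theorem 4.3(2) give the second equivalence. The first is Buchweitz's theorem [Bu], since $RN_c$ is Iwanaga-Gorenstein. ∎

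For $R=K$, this is the equivalence $\underline{\operatorname{Gproj}}K\Lambda\simeq\prod_c\underline{\operatorname{mod}}\,KN_c$ of [HU, Theorem 4.3]. It is thus induced by an exact functor defined over $\mathbb Z$.

### 4.4. The case of monomial algebras without perfect paths

If $\Lambda$ has no perfect paths, then $N=0$. By Theorem 2.6 and Proposition 3.2, every module in $\operatorname{Gproj}^{\mathbb Z}R\Lambda$ is then monic, for every ring $R$. Under (G1) or (G2), the same holds for ungraded modules. For acyclic $Q$, condition (G1) holds, and Lemma 1.6 gives the theorem of Luo and Zhang [LZ, Theorem 4.1].

We end with an example showing that the grading in Corollary 3.7 is essential, even over a finite dimensional algebra.

**Example 4.5.** Let $R$ be the $K$-algebra with a loop $y$ at vertex $1$, an arrow $a:1\to2$, and relations $y^2=ya=0$. Let $\Lambda$ have a loop $x$ at $1$, an arrow $b:2\to1$, and relations $x^2=bx=0$. Neither has a perfect path. So $R$ is CM-free, $N=0$, and $\underline{\operatorname{Gproj}}^{\mathbb Z}R\Lambda=0$.

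Put $A=R\Lambda$ and $e=e_1\otimes e_1$. Then $eA$ has the basis $e,x,y,xy,a,ax$, and $Ae$ has the basis $e,x,y,xy,b,by$. Left multiplication by $x\pm y$ on $eA$ has rank three, and so does right multiplication on $Ae$. Since $(x+y)(x-y)=0$, the complex

$$\cdots\to eA\xrightarrow{x+y}eA\xrightarrow{x-y}eA\to\cdots$$

is totally acyclic. It is minimal and non-zero, so $\underline{\operatorname{Gproj}}R\Lambda\ne0$.
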